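\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\hb}{\hat\beta}

\title{A short proof of concentration for the prediction error\\
of least squares with convex penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec and Tsybakov showed that, under Gaussian noise, the prediction error of a
least squares estimator with any convex penalty has a Gaussian tail above its
median. Their proof quotes the Gaussian isoperimetric inequality. We give a short
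self-contained proof of their theorem, with the same optimal constants. It rests
on one coupling: given a closed set of Gaussian measure at least $1/2$, a drift of
total length at most $t$ brings a Brownian motion into the set with probability at
least $\Phi(t)$. No symmetrization, functional inequality or boundary measure is
needed.
\end{abstract}

\section{Introduction}

Let $y=f+\xi$ be observed, where $f\in\R^n$ is unknown and
$\xi\sim\mathcal N(0,\sigma^2I_n)$. Given a design matrix $\X\in\R^{n\times p}$
and a convex function $F:\R^p\to[0,+\infty]$, not identically $+\infty$, one
predicts $f$ by $\X\hb(y)$, where
\begin{equation}\label{eq:est}
  \hb(y)\in\argmin_{\beta\in\R^p}\big(\|y-\X\beta\|^2+2F(\beta)\big),
  \qquad \|v\|^2=\frac1n\sum_{i=1}^n v_i^2 .
\end{equation}
As in \cite{BT}, it is understood that the minimum is attained. Any minimizer may
be chosen.

The main theorem of Bellec and Tsybakov \cite[Theorem 1]{BT} turns a bound on
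$\|\X\hb(y)-f\|$ that holds with probability $1/2$ into bounds at all higher
confidence levels and in expectation. They check that $y\mapsto\X\hb(y)$ is
$1$-Lipschitz, and then quote the sharp concentration of Lipschitz functions
around the median. This is the isoperimetric inequality of Sudakov and Tsirelson
\cite{ST} and Borell \cite{Bor75}, and it carries all the difficulty. Indeed, the
theorem implies that inequality for convex sets of measure $1/2$
(Remark~\ref{rem:sharp}). The purpose of this paper is a simple proof of the whole
theorem, this step included.

The shortest earlier proofs of the isoperimetric step known to us have three
stages. First, Bobkov's functional inequality is established, by a two-point
inequality and the central limit theorem \cite{Bob}, by semigroup interpolation
\cite{BL,Led}, or by martingale representation \cite{CHL,BM}. Second, indicators
are approximated by Lipschitz functions to obtain a bound on the boundary measure.
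Third, this bound is integrated along the growing neighborhoods of a set. Other
proofs go through a stronger theorem and a passage to the limit, using noise
stability \cite{Eld} or Ehrhard's inequality \cite{Bor03,vH}. We replace the three
stages by one construction, applied directly to the given set and the given
deviation $t$. It needs a one-line inequality for a normal variable and the chain
rule.

Several ingredients are borrowed. The function $u$ below and its differential
equation appear in Borell \cite{Bor03}. Lemma~\ref{lem:grad} is due to Bakry and
Ledoux \cite{BL}, see also \cite[Corollary 2.2]{BGL}, and we prove it by the usual
comparison with a half-space, as in \cite{Eld}. Proposition~\ref{prop:lip} is the
classical contraction property of proximal maps \cite{Mor}, in the form of
\cite[Proposition 3]{BT}. The closest earlier work is that of van Handel
\cite{vH}, who uses a drift $(c-u)\nabla u$ in a two-player game behind Ehrhard's
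inequality. In dimension one, Ma, Wong and Zhang \cite{MWZ} realize distortions of
a distribution function by changes of drift. What we have not found in the
literature is the observation behind Proposition~\ref{prop:coupling}: the drift
$\frac t2\nabla u$ makes $\Phi(u+t)$ a martingale and has total length at
most~$t$.

\section{Notation}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2=\sqrt n\,\|\cdot\|$ for the
Euclidean inner product and norm of $\R^n$, and $I(\cdot)$ for the indicator
function. The standard normal density and distribution function are $\varphi$ and
$\Phi$. The letter $Z$ stands for a standard normal vector in $\R^n$, and $\gamma$
for its law. For a Borel set $A\subset\R^n$, put
\[
  q_A(s,x)=\Pro\big(x+\sqrt{1-s}\,Z\in A\big),\qquad 0\le s<1,\quad x\in\R^n.
\]
The operators $\nabla$ and $\Delta$ act on $x$. Differentiating the Gaussian
density under the integral sign shows that $q_A$ is smooth and that
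\begin{equation}\label{eq:heat}
  \partial_sq_A+\tfrac12\Delta q_A=0,\qquad
  \sqrt{1-s}\,\nabla q_A(s,x)=\E\big[Z\,I(x+\sqrt{1-s}\,Z\in A)\big].
\end{equation}

Let $B$ be a standard Brownian motion in $\R^n$. We use It\^o's formula in the
following form \cite[Sections 3.3 and 5.2]{KS}. If $b:[0,1)\times\R^n\to\R^n$ is
smooth, and bounded on $[0,s]\times\R^n$ for each $s<1$, then the equation
$V_s=B_s+\int_0^sb(r,V_r)\,dr$ has a unique continuous adapted solution on
$[0,1)$. If moreover $w$ is smooth and bounded and
$\partial_sw+\frac12\Delta w+\langle b,\nabla w\rangle=0$, then $w(s,V_s)$ is a
martingale. This is the only outside result used to prove
Theorem~\ref{thm:main}, and Section~\ref{s:ext} shows how to do without it.

\section{A short drift gives concentration of the prediction error}\label{s:main}

Fix a closed set $A\subset\R^n$ with $0<\gamma(A)<1$. Then $0<q_A<1$, so that
\[
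  u=\Phi^{-1}(q_A)
\]
is a smooth function on $[0,1)\times\R^n$.

\begin{lemma}\label{lem:grad}
For all $s\in[0,1)$ and $x\in\R^n$, we have $|\nabla u(s,x)|_2\le1/\sqrt{1-s}$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector, $\eta=\langle e,Z\rangle$ and $a=u(s,x)$. The event
$\mathcal E=\{x+\sqrt{1-s}\,Z\in A\}$ has probability $\Phi(a)$, and
$\nabla q_A=\varphi(u)\nabla u$. Hence \eqref{eq:heat} gives
\[
  \sqrt{1-s}\,\varphi(a)\langle e,\nabla u(s,x)\rangle
  =\E[(\eta+a)I(\mathcal E)]-a\Phi(a)
  \le\E(\eta+a)_+-a\Phi(a)=\varphi(a). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:coupling}
For every $t\ge0$ there is a random vector $V_1$ such that
\[
  |V_1-B_1|_2\le t\qquad\text{and}\qquad
  \Pro(V_1\in A)\ge\Phi\big(\Phi^{-1}(\gamma(A))+t\big).
\]
\end{proposition}

\begin{proof}
Let $V$ solve
\[
  V_s=B_s+\frac t2\int_0^s\nabla u(r,V_r)\,dr,\qquad 0\le s<1.
\]
By Lemma~\ref{lem:grad}, the solution exists and the total length of its drift is
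at most $\frac t2\int_0^1(1-r)^{-1/2}dr=t$. So $V_1=\lim_{s\to1}V_s$ exists and
$|V_1-B_1|_2\le t$.

Since $\varphi'(a)=-a\varphi(a)$, the chain rule gives, for any constant $c$,
\[
  \big(\partial_s+\tfrac12\Delta\big)\Phi(u+c)
  =\varphi(u+c)\Big(\partial_su+\tfrac12\Delta u-\tfrac12(u+c)|\nabla u|_2^2\Big).
\]
For $c=0$ the last factor vanishes, by \eqref{eq:heat}. For $c=t$ it therefore
equals $-\frac t2|\nabla u|_2^2$. In other words, $w=\Phi(u+t)$ satisfies
\begin{equation}\label{eq:key}
  \partial_sw+\tfrac12\Delta w+\tfrac t2\langle\nabla u,\nabla w\rangle=0.
\end{equation}
Thus $w(s,V_s)$ is a martingale with values in $[0,1]$, and for all $s<1$,
\[
  \E\,w(s,V_s)=w(0,0)=\Phi\big(\Phi^{-1}(\gamma(A))+t\big).
\]

If $V_1\notin A$, then $\dist(V_s,A)$ stays bounded away from $0$ as $s\to1$,
because $A$ is closed. In that case $q_A(s,V_s)\to0$, and so $w(s,V_s)\to0$. Hence
$\limsup_{s\to1}w(s,V_s)\le I(V_1\in A)$, and Fatou's lemma applied to $1-w$
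yields $w(0,0)\le\Pro(V_1\in A)$.
\end{proof}

The estimator enters only through the next proposition.

\begin{proposition}\label{prop:lip}
For all $y,y'\in\R^n$, any solutions of \eqref{eq:est} satisfy
$\|\X\hb(y)-\X\hb(y')\|\le\|y-y'\|$.
\end{proposition}

\begin{proof}
Write $\hb=\hb(y)$ and $\hb'=\hb(y')$. The penalty is finite at both points.
Compare the criterion in \eqref{eq:est} at $\hb$ and at
$\hb+\varepsilon(\beta-\hb)$, use the convexity of $F$, divide by $2\varepsilon$
and let $\varepsilon\downarrow0$. This gives
\begin{equation}\label{eq:vi}
  \tfrac1n\langle\X\hb-y,\X(\hb-\beta)\rangle\le F(\beta)-F(\hb),
  \qquad\beta\in\R^p.
\end{equation}
Take $\beta=\hb'$ and add the same inequality with $(y,\hb)$ and $(y',\hb')$
exchanged. The penalties cancel, leaving
$|\X(\hb-\hb')|_2^2\le\langle y-y',\X(\hb-\hb')\rangle$. The Cauchy--Schwarz
inequality finishes the proof.
\end{proof}

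Together, the two propositions give the theorem of Bellec and Tsybakov.

\begin{theorem}\label{thm:main}
Let $\X$ be any $n\times p$ matrix, let $F:\R^p\to[0,+\infty]$ be convex and not
identically $+\infty$, and let $y=f+\xi$ with $f\in\R^n$ and
$\xi\sim\mathcal N(0,\sigma^2I_n)$. Suppose that $R\ge0$ satisfies
\begin{equation}\label{eq:half}
  \Pro\big(\|\X\hb(y)-f\|\le R\big)\ge1/2,
\end{equation}
that is, the prediction error has a median not exceeding $R$. Then, for all
$t\ge0$ and $x>0$,
\begin{align}
  \Pro\big(\|\X\hb(y)-f\|\le R+\sigma t/\sqrt n\big)&\ge\Phi(t),\label{eq:tail}\\
  \Pro\big(\|\X\hb(y)-f\|\le R+\sigma\sqrt{2x/n}\big)&\ge1-e^{-x},\label{eq:exp}
\end{align}
and
\begin{equation}\label{eq:mean}
  \E\|\X\hb(y)-f\|\le R+\frac{\sigma}{\sqrt{2\pi n}}.
\end{equation}
\end{theorem}

\begin{proof}
Put $g(z)=\|\X\hb(f+\sigma z)-f\|$, so that the prediction error has the law of
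$g(B_1)$. By Proposition~\ref{prop:lip}, $g$ is $(\sigma/\sqrt n)$-Lipschitz for
$|\cdot|_2$. The set $A=\{g\le R\}$ is therefore closed, and $\gamma(A)\ge1/2$ by
\eqref{eq:half}. If $\gamma(A)=1$, there is nothing to prove. Otherwise take $V_1$
from Proposition~\ref{prop:coupling}. With probability at least $\Phi(t)$ we have
$V_1\in A$, and then
\[
  g(B_1)\le g(V_1)+\sigma t/\sqrt n\le R+\sigma t/\sqrt n.
\]
This is \eqref{eq:tail}. Taking $t=\sqrt{2x}$ and using $1-\Phi(t)\le e^{-t^2/2}$
gives \eqref{eq:exp}. Finally, \eqref{eq:mean} follows from
\[
  \E\,(g(B_1)-R)_+\le\frac{\sigma}{\sqrt n}\int_0^\infty(1-\Phi(t))\,dt
  =\frac{\sigma}{\sqrt{2\pi n}}. \qedhere
\]
\end{proof}

The proof is now complete, and nothing below is needed for it.

\begin{remark}\label{rem:sharp}
Let $C$ be a closed convex set with $\gamma(C)=1/2$. It contains the origin. Take
$\X=I_n$, $f=0$, $\sigma=1$ and
$F(\beta)=\frac1n\sup_{c\in C}\langle c,\beta\rangle$. Then $y-\hb(y)$ is the
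projection of $y$ onto $C$ \cite{Mor}, so the prediction error is
$\dist(y,C)/\sqrt n$. With $R=0$, the bound \eqref{eq:tail} is exactly the
isoperimetric inequality for $C$. If $C$ is a half-space, then \eqref{eq:tail} and
\eqref{eq:mean} are equalities.
\end{remark}

\section{Application to the LASSO}

The oracle inequalities of \cite{BT} for the LASSO, the group LASSO, cone
penalties and SLOPE are obtained by checking \eqref{eq:half}, so they follow from
Theorem~\ref{thm:main} unchanged. We illustrate this with \cite[Theorem 2]{BT}.
The verification of \eqref{eq:half} is that of \cite{KLT,BT}.

Let $|\cdot|_1$, $|\cdot|_2$ and $|\cdot|_\infty$ be the usual norms on $\R^p$.
Write $S(\beta)$ for the support of $\beta$, and $d_S$ for the vector $d$ with its
coordinates outside $S$ set to zero. Define
\[
  \kappa(S)=\inf\big\{\|\X d\|/|d|_2:\ d\ne0,\ |d_{S^c}|_1\le3|d_S|_1\big\},
\]
with the conventions $\inf\emptyset=+\infty$ and $a/0=+\infty$ for $a>0$.

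\begin{theorem}
Let $p\ge2$, let the diagonal entries of $\X^T\X/n$ be at most $1$, and let
$F=\lambda|\cdot|_1$ with $\lambda\ge2\sigma\sqrt{2\log(p)/n}$. Then
\eqref{eq:tail}--\eqref{eq:mean} hold with
\[
  R=\inf_{\beta\in\R^p}\Big(\|\X\beta-f\|
  +\frac{3\lambda\sqrt{|S(\beta)|}}{2\kappa(S(\beta))}\Big).
\]
\end{theorem}

The choice $t=\Phi^{-1}(1-\delta)$ gives confidence level $1-\delta$ for
$0<\delta\le1/2$. (The statement in \cite{BT} allows all $\delta<1$, but its bound
is negative when $\delta$ is close to $1$.)

\begin{proof}
The function $e^{x^2/2}(1-\Phi(x))=\int_0^\infty e^{-xr}\varphi(r)\,dr$ is
decreasing. By the union bound, the event $\{|\X^T\xi|_\infty\le n\lambda/2\}$
thus fails with probability at most
\[
  2p\big(1-\Phi(\sqrt{2\log p})\big)\le4\big(1-\Phi(\sqrt{2\log2})\big)<1/2.
\]
On this event, take any $\beta$ and put $S=S(\beta)$ and $d=\hb-\beta$. By
\eqref{eq:vi},
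\begin{align*}
  \|\X\hb-f\|^2-\|\X\beta-f\|^2
  &\le\tfrac2n\langle\xi,\X d\rangle+2\lambda(|\beta|_1-|\hb|_1)-\|\X d\|^2\\
  &\le\lambda\big(3|d_S|_1-|d_{S^c}|_1\big)-\|\X d\|^2.
\end{align*}
We may assume $\kappa(S)>0$. If the last expression is positive, then
$|d_{S^c}|_1<3|d_S|_1$, so $|d_S|_1\le\sqrt{|S|}\,\|\X d\|/\kappa(S)$. In all
cases the expression is therefore at most $9\lambda^2|S|/(4\kappa^2(S))$. Taking
square roots gives \eqref{eq:half}.
\end{proof}

\section{Extensions and a variant}\label{s:ext}

Nothing in Section~\ref{s:main} is special to the level $1/2$. If the probability
in \eqref{eq:half} is at least $\Phi(a)$, the same proof gives \eqref{eq:tail}
with $\Phi(a+t)$ on the right. The set $\{g\ge R\}$ gives the matching bound for
the lower tail. More generally, Proposition~\ref{prop:coupling} contains the full
Gaussian isoperimetric inequality: for closed $A$ with $0<\gamma(A)<1$ and
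$t\ge0$,
\begin{equation}\label{eq:iso}
  \gamma\{x:\dist(x,A)\le t\}\ge\Phi\big(\Phi^{-1}(\gamma(A))+t\big).
\end{equation}

Stochastic calculus is only a convenience here. Inequality \eqref{eq:iso}, which
suffices for Theorem~\ref{thm:main}, also follows from Lemma~\ref{lem:grad} and
\eqref{eq:key} by examining a maximum point, in the spirit of \cite{Bor03}.

\begin{proof}[Proof of \eqref{eq:iso} without Brownian motion]
By exhaustion, we may assume that $A$ is compact. Fix $\varepsilon>0$ and put
\[
  \rho(s)=\varepsilon+t\sqrt{1-s},\qquad A(s)=\{x:\dist(x,A)<\rho(s)\},
\]
\[
  H(s,x)=w(s,x)-q_{A(s)}(s,x)-\varepsilon(1-s).
\]
It is enough to show that $H\le0$, since $H(0,0)\le0$ gives \eqref{eq:iso} as
$\varepsilon\downarrow0$.

The function $H$ is upper semicontinuous, by Fatou's lemma. As $|x|_2\to\infty$,
we have $w\to0$ uniformly in $s$. As $s\to1$, we have $w\to0$ uniformly on
$\{\dist(\cdot,A)\ge\varepsilon/2\}$, and $q_{A(s)}\to1$ uniformly on the
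complement. So if $H$ takes a positive value, it attains its maximum at some
$(s_0,x_0)\in[0,1)\times\R^n$.

Let $b=\frac t2\nabla u(s_0,x_0)$. Lemma~\ref{lem:grad} says that
$|b|_2\le-\rho'(s_0)$. Since $\rho$ is concave, $A(s_0+h)-hb\subset A(s_0)$ for
$0\le h<1-s_0$. Hence the smooth function
\[
  G(h,x)=w(s_0+h,x+hb)-q_{A(s_0)}(s_0+h,x)-\varepsilon(1-s_0-h)
\]
satisfies $G(h,x)\le H(s_0+h,x+hb)\le H(s_0,x_0)=G(0,x_0)$. This forces
$\partial_hG+\frac12\Delta G\le0$ at $(0,x_0)$. But by \eqref{eq:heat} and
\eqref{eq:key}, this quantity equals $\varepsilon$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux.
On Harnack inequalities and optimal transportation. arXiv:1210.4650.

\bibitem{BL} D. Bakry and M. Ledoux.
L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion
generator. \emph{Invent. Math.} 123 (1996), 259--281.

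\bibitem{BM} F. Barthe and B. Maurey.
Some remarks on isoperimetry of Gaussian type.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 419--434.

\bibitem{BT} P. C. Bellec and A. B. Tsybakov.
Bounds on the prediction error of penalized least squares estimators with convex
penalty. In \emph{Modern Problems of Stochastic Analysis and Statistics},
Springer, 2017. arXiv:1609.06675.

\bibitem{Bob} S. G. Bobkov.
An isoperimetric inequality on the discrete cube, and an elementary proof of the
isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25 (1997), 206--214.

\bibitem{Bor75} C. Borell.
The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{Bor03} C. Borell.
The Ehrhard inequality. \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 663--666.

\bibitem{CHL} M. Capitaine, E. P. Hsu and M. Ledoux.
Martingale representation and a simple proof of logarithmic Sobolev inequalities
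on path spaces. \emph{Electron. Comm. Probab.} 2 (1997), 71--81.

\bibitem{Eld} R. Eldan.
A two-sided estimate for the Gaussian noise stability deficit.
\emph{Invent. Math.} 201 (2015), 561--624. arXiv:1307.2781.

\bibitem{KS} I. Karatzas and S. E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{KLT} V. Koltchinskii, K. Lounici and A. B. Tsybakov.
Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion.
\emph{Ann. Statist.} 39 (2011), 2302--2329.

\bibitem{Led} M. Ledoux.
A short proof of the Gaussian isoperimetric inequality.
In \emph{High Dimensional Probability}, Progr. Probab. 43, Birkh\"auser, 1998,
229--232.

\bibitem{MWZ} J. Ma, T.-K. L. Wong and J. Zhang.
Time-consistent conditional expectation under probability distortion.
arXiv:1809.08262.

\bibitem{Mor} J.-J. Moreau.
Proximit\'e et dualit\'e dans un espace hilbertien.
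\emph{Bull. Soc. Math. France} 93 (1965), 273--299.

\bibitem{ST} V. N. Sudakov and B. S. Tsirelson.
Extremal properties of half-spaces for spherically invariant measures.
\emph{Zap. Nauchn. Sem. LOMI} 41 (1974), 14--24.

\bibitem{vH} R. van Handel.
The Borell--Ehrhard game.
\emph{Probab. Theory Related Fields} 170 (2018), 555--585. arXiv:1605.00285.

\end{thebibliography}
\end{document}
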